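# Submodular Maximization Under Arbitrarily Correlated Oblivious Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We study monotone submodular maximization when every function value carries a persistent multiplicative error. Existing algorithms need the errors on different, or distant, sets to be independent, unless the errors are polynomially small. Against an adversary, errors of size $n^{-1/2+\beta}$ already rule out every constant approximation ratio. We show that independence is not needed. Let an adversary write down all $2^n$ errors, with any bias and any correlation, and then relabel the ground set at random. For every $\delta>0$, we obtain a polynomial-time $(1-1/e-\delta)$-approximation under a cardinality constraint, for errors up to a *constant* that depends only on $\delta$. For an arbitrary matroid we obtain the same ratio for errors up to $1/\mathrm{polylog}(n)$. Both results survive additional independent noise when the rank is at least logarithmic.

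## 1 Introduction

A set function $f$ on $n$ elements is submodular if the gain from adding an element shrinks as the set grows. Given exact values, a monotone submodular function can be maximized within a factor $1-1/e$ over any matroid of rank $k$ [6]. Polynomially many queries cannot do better, even for a cardinality constraint [13].

In practice, values come from estimates or models, and repeating a query repeats the error. Hassidim and Singer [10] modeled this by an oracle that returns $\xi(S)f(S)$, where the multipliers $\xi(S)$ are fixed once and for all. Two extremes are understood.

- If the multipliers are independent, the ratio $1-1/e$ is attainable for cardinality constraints [10]. Bhawalkar, Cai, Feng, Liaw and Lin [5] extended this to matroids of large enough rank, improving on Huang et al. [12].
- If an adversary chooses multipliers in $1\pm\varepsilon$, no constant ratio is attainable [10]. This holds even for $\varepsilon=n^{-1/2+\beta}$, for any fixed $\beta>0$ [11].

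Systematic errors lie between these extremes. A misspecified model may overrate some elements, or some combinations of elements, wherever they occur. Such errors do not average out, but they are not designed to hide the optimum.

**Main question.** The algorithms above remove noise by averaging over nearby sets, and this relies on independence. The lower bounds use errors that are both correlated and tailored to $f$. We ask which of the two properties causes the hardness:

> *Can we optimize under arbitrarily biased and correlated errors, if we assume only that they are oblivious to which element is which?*

**Our contributions.** The answer is yes. Call the noise *exchangeable* if its joint law is invariant under permutations of the ground set. Say that it has *level* $\varepsilon$ if $|\log\xi(S)|\le\varepsilon$ for all $S$. For example, an adversary who knows $f$, the constraint and the algorithm may choose any table of errors, which is then composed with a random permutation. Another example is $\xi(S)=\exp(\varepsilon\tanh\sum_{e\in S}z_e)$ with i.i.d. element biases $z_e$. Our algorithms do not know the law of the noise.

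**Theorem 1.1 (Cardinality).** For every $\delta>0$ there are $\varepsilon>0$ and a randomized polynomial-time algorithm with the following guarantee. For every monotone submodular $f$, every $k$, and every exchangeable noise of level $\varepsilon$, it returns a set $S$ with $|S|\le k$ and
$$\mathbb E f(S)\ge(1-1/e-\delta)\,\mathrm{OPT}.$$
For an absolute constant $c>0$, one may take $\varepsilon=c\delta^2$ whenever $k\le c\delta n$.

**Theorem 1.2 (Matroids).** The same guarantee holds for every matroid constraint when the noise level is $(\log n)^{-C(\delta)}$.

**Theorem 1.3 (Additional independent noise).** Suppose that each value is also multiplied by its own positive factor. Let these factors be i.i.d. and independent of $\xi$, and let their logarithms be sub-exponential with known parameters. Then Theorems 1.1 and 1.2 still hold for $k\ge C'\log n$, where $C'$ depends on $\delta$ and these parameters.

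Expectations are over the noise and the algorithm's coins. Table 1 compares the noise models. Unlike [5], we treat only monotone functions, and our multipliers may not vanish.

| Noise | Constraint | Level | Ratio |
|---|---|---|---|
| Independent | Cardinality [10], matroid [5] | Constant | $1-1/e-\delta$ |
| Adversarial | Cardinality [11], matroid [1] | $O(\delta/k)$ | $1-1/e-\delta$ |
| Adversarial | Cardinality [11] | $n^{-1/2+\beta}$ | $o(1)$ at best |
| **Exchangeable** | Cardinality (Theorem 1.1) | **Small constant** | $1-1/e-\delta$ |
| **Exchangeable** | Matroid (Theorem 1.2) | **$1/\mathrm{polylog}(n)$** | $1-1/e-\delta$ |

*Table 1: Noise models for monotone submodular maximization.*

We do not try to remove the noise. The proofs rest on two observations. First, bounded noise contributes little *in total* to any sequence of observed improvements, so it cannot keep promoting bad elements. Second, exchangeable noise cannot single out a good element that has been treated exactly like many others. The difficulty is that an adaptive algorithm treats elements differently as it learns about them. Our algorithms are built so that a usable symmetry survives.

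**Other related works.** Hassidim and Singer [10] also allow correlation between sets at distance $O(\sqrt k)$, while more distant sets remain independent. That model is incomparable with ours.

We use smoothing over subsets of a small set [10], chosen at random from a basis as in [5]. We also use partial enumeration [14], continuous greedy [6], decreasing thresholds [2], and the sample-and-filter pattern of parallel algorithms [3, 7]. Our control elements resemble knockoff variables [4]. Limiting what an adaptive procedure reveals is a theme of adaptive data analysis [9].

## 2 Preliminaries

**Submodular set function.** Let $f:2^N\to\mathbb R_{\ge0}$ be monotone and submodular, with $f(\emptyset)=0$ and $|N|=n$. We write $f_S(e)=f(S+e)-f(S)$. The multilinear extension of a set function $h$ is $H(x)=\mathbb E\,h(R)$, where $R$ contains each $e$ independently with probability $x_e$. The derivative $\partial_eH(x)$ does not depend on $x_e$. If $h$ is monotone and submodular, then:

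- $\partial_eH$ is nonincreasing in $x$;
- $\partial_eH(x)\ge\mathbb E\,h_R(e)\ge0$;
- $H$ is concave along nonnegative directions.

**Noisy value oracle.** The oracle returns $g(S)=\xi(S)f(S)$. An exchangeable random function $\eta$ has the same law as $S\mapsto\eta_0(\pi(S))$, where $\eta_0$ is a copy of $\eta$ and $\pi$ is an independent uniform permutation. We condition on $\eta_0$ and call $\pi(e)$ the *label* of $e$.

**Matroid constraints.** The matroid has rank $k$, no loops, and polytope $P$. A cardinality constraint is a uniform matroid. We use two known facts.

- *Rounding* [6]. Without querying $h$, a point $y\in P$ can be rounded to a random independent set $I$ such that $\mathbb E\,h(I)\ge H(y)$ for every submodular $h$.
- *Exchange* [8]. For bases $B,B'$, there is a bijection $\sigma$ from the $\ell$-subsets of $B$ to the $\ell$-subsets of $B'$ such that $(B'\setminus\sigma(J))\cup J$ is a basis for every $J$.

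We assume that $1/\delta$ is a sufficiently large integer and prove the ratio $1-1/e-O(\delta)$. Unless indicated otherwise, $O(\cdot)$ hides absolute constants. The analysis normalizes $\mathrm{OPT}=1$. The algorithms are unaffected by rescaling $g$.

## 3 A Reduction to Additive Noise

Taking logarithms turns the oracle into a sum of two terms. One depends only on $f$, and the other only on labels. This section shows that it suffices to optimize the first term.

### 3.1 Surrogate Function

Let $J$ be a uniformly random $\ell$-subset of a fixed basis. For Theorems 1.1 and 1.2, take $\ell=0$. For Theorem 1.3, take $\ell=\lceil\log_2(C''n/\varepsilon^2)\rceil$ with $C''$ large, and choose $C'$ so that $\ell\le\delta k$. For $S\subseteq N\setminus J$, define
$$\bar g(S)=\prod_{Y\subseteq J}g(S\cup Y)^{2^{-\ell}},\qquad \bar f(S)=\prod_{Y\subseteq J}f(S\cup Y)^{2^{-\ell}}.$$
Then $f(S)\le\bar f(S)\le f(S\cup J)$.

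In the setting of Theorem 1.3, the independent factors contribute to $\log\bar g(S)$ an average of $2^\ell$ i.i.d. variables. By Bernstein's inequality and a union bound, with probability $1-\delta$ all these averages are within $\varepsilon$ of their mean. This event is invariant under permutations of $N\setminus J$, and we condition on it. After rescaling $g$ and renaming $2\varepsilon$ as $\varepsilon$, we may assume in all cases that $\bar g/\bar f$ is exchangeable noise of level $\varepsilon$ on $N\setminus J$.

### 3.2 A Meta-Algorithm

Put $\Theta=40/\delta$ and $K=2+\log\Theta\le1/\delta$.

**Definition 3.1.** A *reduced instance* consists of a loopless matroid, a monotone submodular function $h$, and an oracle for $h+\eta$. Here $\eta$ is exchangeable, $|\eta|\le\varepsilon$, and the following conditions hold.

- **(R1)** $h(\emptyset)\ge-\log\Theta$, and $H(x)\le2$ for every $x\in4P$ with $x\le\mathbf 1$.
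- **(R2)** There are an independent set $O$, weights $\alpha_o\ge0$, and a number $A$ with $\alpha(O)\le A\le1$, such that for every $O'\subseteq O$ and every random set $R$,
$$\sum_{o\in O'}\mathbb E\,h_R(o)\ge(1-\delta)\Big(\big(A-\alpha(O\setminus O')\big)e^{-\mathbb E h(R)}-1\Big).$$

An algorithm *solves* the instance if it returns an independent set $I$ with $\mathbb E\,e^{h(I)}\ge(1-1/e)A-O(\delta)$.

By (R1), every marginal of $h$ is at most $K$.

> **Algorithm 1** (Meta-algorithm, with subroutine $\mathcal A$).
>
> 1. Draw $J$. Let $N_0$ contain each element of $N\setminus J$ independently with probability $\delta$.
> 2. Consider every $Z\subseteq N\setminus J$ such that $|Z|\le\delta^{-2}$, $J\cup Z$ is independent, and $\bar g(Z)>0$. For each such $Z$, and each $\gamma=2^j\bar g(Z)$ with $j$ an integer and $|j|\le\log_2(40k/\delta)$:
>    - Start with $Z'=\emptyset$. Scan $N_0\setminus Z$, and add $e$ to $Z'$ whenever $\bar g(Z\cup Z'+e)\le\gamma$.
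>    - Contract $J\cup Z$, and delete $N_0\setminus Z$ and all loops. Run $\mathcal A$ on this matroid with the oracle $S\mapsto\log\bar g(Z\cup Z'\cup S)$. Let $I$ be its output.
>    - Record the candidate $J\cup Z\cup I$, with certificate $e^{-\varepsilon}\bar g(Z\cup Z'\cup I)-e^{\varepsilon}\gamma$.
> 3. Return the candidate with the largest certificate.

**Theorem 3.2.** Let $\varepsilon\le\delta$. Suppose that $\mathcal A$ always returns an independent set and solves the reduced instances that it receives. Then the output of Algorithm 1 has expected value at least $1-1/e-O(\delta)$.

### 3.3 Proof of Theorem 3.2

We always have $f(Z')\le e^\varepsilon\gamma$. Hence each certificate is a lower bound on the value of its candidate, and it suffices to analyze one choice of $(Z,\gamma)$.

Apply the exchange theorem to the fixed basis and an optimal basis. It gives a set $O_1$, independent after contracting $J$, that is a uniformly random $(k-\ell)$-subset of the optimal basis. Thus $\mathbb Ef(O_1)\ge1-\delta$, and $f(O_1)\ge1/2$ except with probability $2\delta$.

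Order $O_1$ greedily, and let $\alpha_o$ be the increment of $o$. Let $Z$ consist of the first $\delta^{-2}$ elements, or all of $O_1$ if it is smaller. Then
$$f_T(o)\le\delta^2f(Z)\qquad\text{for all }T\supseteq Z\text{ and }o\in O_1\setminus Z.\tag{1}$$
Since $1/(2k)\le\bar f(Z)\le1$, some enumerated $\gamma$ lies in $[\delta/10,\delta/5]$. Fix it and put
$$h(S)=\log\bar f(Z\cup Z'\cup S).$$
The logarithm of a positive monotone submodular function is monotone and submodular. So $h$, an average of such logarithms, is too.

The set $Z'$ depends only on the noise on subsets of $J\cup Z\cup N_0$. Conditional on $Z'$, the noise therefore remains exchangeable on the surviving elements.

*Condition (R1).* Suppose the scan refuses an element of $O_1$. Then (1) gives $\bar f(Z\cup Z')\ge e^{-\varepsilon}\gamma/(1+\delta^2)\ge\delta/40$.

Otherwise, $\bar f(Z\cup Z')\ge\alpha(Z\cup(O_1\cap N_0))$. The right side has mean at least $\delta/2$ and variance at most $\delta^3$. By Chebyshev's inequality, it is at least $\delta/4$ except with probability $16\delta$.

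For the upper bound, let $x\in4P$. Concavity and rounding show that the multilinear extension of $f$ is at most $4$ at $x$. Hence $e^{H(x)}\le f(J\cup Z)+f(Z')+4\le6$.

*Condition (R2).* Let $O=O_1\setminus(Z\cup N_0)$ and $A=f(Z)+\alpha(O)$. Then $\mathbb EA\ge1-2\delta$. For $T\supseteq Z$ and $O'\subseteq O$, inequality (1) and submodularity give
$$\sum_{o\in O'}\log\frac{f(T+o)}{f(T)}\ge(1-\delta)\sum_{o\in O'}\frac{f_T(o)}{f(T)}\ge(1-\delta)\Big(\frac{A-\alpha(O\setminus O')}{f(T)}-1\Big).$$
Take $T=Z\cup Z'\cup R\cup Y$, average over $R$ and $Y\subseteq J$, and apply Jensen's inequality. This proves (R2).

So, except with probability $O(\delta)$, this choice gives a reduced instance. Its certificate is at least $e^{-2\varepsilon}e^{h(I)}-\delta$, and the theorem follows. ∎

**Remark 3.3 (Evaluating expectations).** The algorithms below use polynomially many expectations of oracle values. On a reduced instance, these values lie in an interval of length $O(nK)$.

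Let $\omega$ be a small inverse polynomial. We estimate each expectation by sampling to accuracy $\omega^2$, and add an independent uniform variable from $[0,\omega]$. Given the noise, the result is within total variation distance $O(\omega)$ of the *exact* expectation plus such a variable. Except with probability $\delta$, the implementation therefore agrees with an ideal run that uses perturbed exact values.

The perturbations are independent of the labels, so we count them as part of the signal $h$. They change each inequality below by at most $\mathrm{poly}(n)\,\omega$, and we omit them from the formulas.

## 4 Oblivious Noise Under Specific Settings

From now on, $N,n,k,P$ refer to a reduced instance.

### 4.1 Cardinality Constraints with $k\le\delta n$

Let $m=\lfloor\delta k\rfloor$. Given $S$, let $R_S$ be a uniformly random subset of $N\setminus S$ whose size is uniform in $\{1,\dots,m\}$. Define
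$$\bar h(S)=\mathbb E\,h(S\cup R_S),\qquad\bar\eta(S)=\mathbb E\,\eta(S\cup R_S),\qquad\Phi(S)=e^{\bar h(S)+\bar\eta(S)}.$$
The *score* of $e\notin S$ is the observable quantity $s_e=u_e+w_e$, where
$$u_e=\Phi(S)\big(\bar h(S+e)-\bar h(S)\big),\qquad w_e=\Phi(S)\big(\bar\eta(S+e)-\bar\eta(S)\big).$$
Note that $\bar\eta(S)$ depends on $\pi$ only through $\pi(S)$.

> **Algorithm 2.** Let $\lambda=1/(\delta^2k)$ and start with $S=\emptyset$. Give each element a clock $x_e=0$ and an independent budget $b_e$, uniform in $[0,1]$. At time $t\in[0,1-2\delta]$, set
> $$\Pi=\delta\,\Phi(\emptyset)\,e^{\lambda(|S|-tk)},\qquad\theta=(e^\lambda-1)\Pi.$$
> The clock of $e\notin S$ runs at unit speed while $s_e>\theta$. When it reaches $b_e$, add $e$ to $S$. Stop early if an addition would make $|S|>k-m$. Return $S\cup R_S$.

Scores change only at additions, so the process can be simulated one addition at a time.

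**Proposition 4.1.** There is $k_0(\delta)$ such that Algorithm 2 solves every reduced instance with a uniform matroid, $k_0\le k\le\delta n$, and $\varepsilon\le\delta^2$.

*Proof.* Let $V=\Phi(S)-\Pi$.

*Size of $S$.* Adding $e$ raises $\Phi$ by at least $s_e\ge\theta$ and raises $\Pi$ by exactly $\theta$. Between additions, $\Pi$ decreases. Hence $V\ge0$ throughout. By (R1), $\delta/50\le\Phi\le9$ while $|S|\le2k$. Therefore
$$|S|\le tk+\delta^2k\log(450/\delta^2)\le(t+\delta)k,$$
and the algorithm never stops early.

*Two bounds on the scores.* We can couple $R_{S+o}$ so that it contains $R_S-o$. This gives $\bar h(S+o)-\bar h(S)\ge\mathbb E\,h_{S\cup R_S}(o)$. By (R2),
$$\sum_{o\in O\setminus S}u_o\ge(1-\delta)(e^{-\varepsilon}A-\Phi)\ge A-\Phi-O(\delta).\tag{2}$$
Next, let $\eta_j(S)$ be the mean of $\eta$ over the extensions of $S$ by $j$ elements. The average of $\eta_j(S+e)$ over $e\notin S$ is $\eta_{j+1}(S)$. The sum over $j$ telescopes, so
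$$\frac1{n-|S|}\sum_{e\notin S}w_e=\Phi\,\frac{\eta_{m+1}(S)-\eta_1(S)}m\ge-O(\delta/k).\tag{3}$$

*Drift.* Put $\rho_e=\mathbf 1\{e\notin S\}/(1-x_e)\le1/\delta$. Given the labels and the past, $e$ is added at rate $\rho_e\mathbf 1\{s_e>\theta\}$. Thus
$$\frac{d}{dt}\mathbb EV\ge\mathbb ED+\lambda k\,\mathbb E\Pi,\qquad\text{where }D=\sum_e\rho_e(s_e-\theta)^+.\tag{4}$$

*Freezing and swapping.* To *freeze* an element is to set its budget to infinity. Write $\mathbb E^F$ for expectation in the process with the set $F$ frozen. Up to time $t$, the true process agrees with the frozen one exactly when $b_e>x_e(t)$ for all $e\in F$, where the clocks are computed in the frozen process. Given the frozen process and the labels, this has probability $\prod_{e\in F}(1-x_e(t))$. So every nonnegative function $X$ of the labels and the path up to time $t$ satisfies
$$\mathbb E\Big[X\prod_{e\in F}\rho_e\Big]=\mathbb E^F[X].\tag{5}$$

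With $o$ and $e$ frozen, swapping their labels leaves the path of $S$ unchanged. It also leaves $u_o$ and $\theta$ unchanged, and it exchanges $w_o$ with $w_e$. Applying (5) twice gives
$$\mathbb E\big[\rho_o\rho_e(u_o+w_o-\theta)^+\big]=\mathbb E\big[\rho_o\rho_e(u_o+w_e-\theta)^+\big]\ge\mathbb E\big[\mathbf 1\{o,e\notin S\}(u_o+w_e-\theta)^+\big].$$
This also holds for $e=o$.

Let $M=\sum_e\rho_e$ and $D_O=\sum_{o\in O}\rho_o(s_o-\theta)^+$. Sum the last inequality over $e\in N$ and $o\in O$. By convexity, (3), and $|S|\le\delta n$,
$$\mathbb E[MD_O]\ge(1-\delta)\,n\;\mathbb E\Big[\sum_{o\in O\setminus S}u_o-k\theta-O(\delta)\Big].\tag{6}$$

*Concentration of $M$.* By (5), every product of distinct variables $\rho_e$ has mean $1$. For $z\ge0$ we have $e^{z\delta\rho_e}\le1+(e^z-1)\delta\rho_e$. So the moment generating function of $\delta M$ is at most that of a $\mathrm{Binomial}(n,\delta)$ variable, and
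$$\Pr[M>(1+\delta)n]\le e^{-\delta^3n/3}.$$
We always have $MD_O=O(n^2/\delta^3)$ and $D_O\le D$. For $k_0$ large, it follows that $\mathbb E[MD_O]\le(1+\delta)n\,\mathbb ED+\delta n$.

*Conclusion.* Combining this with (2) and (6) gives
$$\mathbb ED\ge A-\mathbb E\Phi-(1-2\delta)k\,\mathbb E\theta-O(\delta).$$
For large $k_0$ we have $\theta\le(1+\delta)\lambda\Pi$. Since $\delta\lambda k\ge1$, inequality (4) yields
$$\frac d{dt}\mathbb EV\ge A-\mathbb E\Phi+\mathbb E\Pi-O(\delta)=A-\mathbb EV-O(\delta).$$
At time $1-2\delta$, therefore, $\mathbb E\Phi\ge\mathbb EV\ge(1-1/e)A-O(\delta)$. Finally, Jensen's inequality gives $\mathbb E\,e^{h(S\cup R_S)}\ge e^{-\varepsilon}\mathbb E\Phi$. ∎

### 4.2 Matroid Constraints

Continuous greedy must evaluate an element again after it has used that element. By then, the queries may have distinguished the element from the rest. We therefore keep *control elements* that imitate every possible history of a real element. The noise cannot tell an optimal element from its controls.

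**Parameters.** We treat two cases together.

- For a general matroid, set $d=n$ and $\tau_1=K$.
- For a uniform matroid with $k\ge\delta n$, set $d=n/k$ and $\tau_1=\Theta/k$.

In both cases $\mathbf 1/d\in P$. Let $T=\delta^{-2}$ and $a=1/(T+3)$. The thresholds $\tau_1>\dots>\tau_L$ decrease by factors of $1+\delta$ until $\tau_L\le\delta/k$. The sampling rates $q_0<\dots<q_p=1$ increase by factors of $1+\delta$, where $p$ is least such that $q_0\le\delta a/(KdL)$.

There will be $Q=TLp$ rounds. Put
$$Q'=2(Lp+1)^T,\qquad\Lambda=\delta^{-5}QQ',\qquad\beta=\Lambda^{-6},\qquad m=\lfloor k/(2\Lambda)\rfloor.$$
For fixed $\delta$, we have $\Lambda=(\log n)^{O_\delta(1)}$ in the general case. In the uniform case, $\Lambda$ is bounded in terms of $\delta$ alone.

Fix a basis $B_0$. The *history* of an element records whether it lies in $B_0$ and the earlier rounds in which it was inserted. An element is inserted at most once in each of the $T$ stages, so there are at most $Q'$ histories.

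Suppose that $k\ge4\Lambda$. Split $B_0$ into $\delta^{-5}$ nearly equal parts, and let $C$ be a uniformly random part. For each round $r$ and each history $\sigma$ possible before that round, reserve a set $C_{r,\sigma}\subseteq C$ of $2m-1$ controls. These sets are disjoint. If $k<4\Lambda$, let $C=\emptyset$.

> **Algorithm 3.** Start from $x=y_0:=(a/d)\mathbf 1+a\mathbf 1_{B_0\setminus C}$. Until round $r$, raise the coordinates of $C_{r,\sigma}$ so that they always equal the coordinate of an element with history $\sigma$.
>
> In each of $T$ stages, set $B=\emptyset$. For each threshold $\tau=\tau_1,\dots,\tau_L$, set $X=N\setminus C$ and perform the following round for $i=0,\dots,p-1$:
>
> 1. Let $Y=X\setminus\mathrm{span}(B)$. Compute scores $s_e$ for all $e\notin C$, as described below.
> 2. Let $X=\{e\in Y:s_e\ge\tau\}$.
> 3. Sample each element of $X$ independently with probability $q_{i+1}$. In a fixed order, insert each sampled $e$ into $B$ if it is not spanned by $B$. On insertion, raise $x_e$ by $a$.
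>
> At the end, reset the coordinates of $C$ to $a/d$ and round the resulting point $y\in P$.

Throughout, $x\in2P$ and $x\le(1-a)\mathbf 1$.

**Scores.** Let $\Xi$ be the multilinear extension of $\eta$. If $k<4\Lambda$, let $s_e=\partial_e(H+\Xi)(x)$. Otherwise we use the following experiment, which does not change $x$.

> **Pass$(x,\mathcal C,\mathcal W)$.** Set $z=x$ and $U=\mathcal C\cup\mathcal W$. Process $U$ in a uniformly random order. The next element $e$ receives the score $s_e=u_e+w_e$, where
> $$u_e=\int_0^1\partial_eH(z+at\mathbf 1_U)\,dt,\qquad w_e=\int_0^1\partial_e\Xi(z+at\mathbf 1_U)\,dt.$$
> Then remove $e$ from $U$ and raise $z_e$ by $ap_e$. For $e\in\mathcal W$, let $p_e=\mathbf 1\{s_e>0\}$. For $e\in\mathcal C$, let $p_e=\min\{1,s_e^+/\Gamma\}$, where $\Gamma=K/(a\delta m)$.

In round $r$, which has index $i$, every $e\notin C$ tosses an *exposure coin* with bias $\beta q_i$. Let $W$ be the set of elements of $Y$ whose coins show heads, and let $W_\sigma$ be those with history $\sigma$.

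To score an element $e$ with history $\sigma$, run a separate Pass$(x,C_{r,\sigma},W_\sigma+e)$. Condition its order on $e$ preceding the $m$-th control, an event of probability exactly $1/2$. Use the score that $e$ receives in this pass.

**Proposition 4.2.** If $\varepsilon\le\Lambda^{-8}$, then Algorithm 3 solves the reduced instance.

The main tool is the following lemma, proved in Appendix A. Put $\varepsilon'=5\varepsilon/a\le\Lambda^{-7}$.

**Lemma 4.3 (One pass).** Let $x\in2P$ be constant on $\mathcal C$, with $x\le(1-a)\mathbf 1$ and $\mathbf 1_{\mathcal C}\in2P$. Suppose that the labels of $\mathcal C$ are in uniformly random order, given $x$, $\mathcal W$ and all other labels.

Stop the pass by a rule that depends only on the order so far. Suppose that at least $m$ elements of $\mathcal C$ are unprocessed before every step, and that at most $m$ are ever processed. Let $\mu=\mathbb E\sum\partial_eH(x)$, where the sum is over the processed elements of $\mathcal W$. Then:

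- **(a)** $\mathbb E\sum s_e^+\le(1+2\delta)\mu+2\varepsilon'$, where the sum is over the same elements.
- **(b)** For every $c\in\mathcal C$ and $\nu\in(0,1]$,
$$\mathbb E\big[\mathbf 1\{c\text{ is processed}\}\,w_c^-\big]\le\frac1m\Big(\nu+\frac{7K(\mu+\varepsilon')}{a\delta\nu}\Big).$$

We first relate the marginals in one round to the progress made in the preceding round.

**Lemma 4.4.** In a round with index $i\ge1$,
$$q_i\,\mathbb E\sum_{e\in Y}\partial_eH(x)\le\frac1a\,\mathbb E[\text{increase of }H(x)\text{ in the preceding round}].$$
For $i=0$, the left side is at most $\delta/L$. In both cases, $q_i\,\mathbb E|Y|\le k$.

*Proof.* Let $i\ge1$, and condition on everything before the preceding sampling step. For $e\in X$, let $B^{-e}$ and $x^{-e}$ be the outcome of that step when $e$ is not sampled. Then $e\in Y$ exactly when $e$ is not sampled and $e\notin\mathrm{span}(B^{-e})$.

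Suppose instead that $e$ is sampled and $e\notin\mathrm{span}(B^{-e})$. Then $e$ is inserted, and its insertion gains at least $a\,\partial_eH(x^{-e})$. Summing over $e$ proves the first inequality. Counting insertions instead of gains proves $q_i\mathbb E|Y|\le k$.

For $i=0$, use $x\ge(a/d)\mathbf 1$. Concavity and (R1) give $\sum_e\partial_eH(x)\le Kd/a$. Also $n\le dk$. Both claims now follow from the choice of $q_0$. ∎

The next lemma shows that high scores are justified on average. Let $x_t$ be the point after stage $t$, let $x_0$ be the initial point, and put $H_t=\mathbb EH(x_t)$. The *credit* of an inserted element is its score in the round of its insertion.

**Lemma 4.5.** The expected total credit in stage $t$ is at most $(1+4\delta)(H_t-H_{t-1})/a+O(\delta)$.

*Proof.* Suppose that $k\ge4\Lambda$, and fix a round $r$ and a history $\sigma$. The controls in $C_{r,\sigma}$ have always had equal coordinates and have taken part in no pass. Permuting their labels therefore does not change the run so far. So the labels are still in uniformly random order.

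Let $Y_\sigma$ be the set of elements of $Y$ with history $\sigma$. The score of $e$ is independent of its own exposure coin. Hence
$$\beta q_i\,\mathbb E\sum_{e\in Y_\sigma}s_e^+=\mathbb E\sum_{e\in W_\sigma}s_e^+.$$
Consider a single unconditioned Pass$(x,C_{r,\sigma},W_\sigma)$, stopped after the $m$-th control. Each element of $W_\sigma$ is processed with probability $1/2$. The right side above is thus twice the quantity in Lemma 4.3(a). Summing over $\sigma$ gives
$$q_i\,\mathbb E\sum_{e\in Y}s_e^+\le(1+2\delta)\,q_i\,\mathbb E\sum_{e\in Y}\partial_eH(x)+4Q'\varepsilon'/\beta.$$
If $k<4\Lambda$, then $|\partial_e\Xi|\le2\varepsilon$ and Lemma 4.4 give the same inequality, with last term $2\varepsilon k$.

In either case, the last terms total $O(\delta)$ over all $Q$ rounds. The expected credit in a round is at most $(1+\delta)q_i\,\mathbb E\sum_{e\in Y}s_e^+$. Now sum over the rounds of the stage and apply Lemma 4.4. ∎

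We now show that the noise cannot suppress the optimum. Let $O'$ consist of the elements of $O\setminus C$ whose exposure coins never show heads. Each $o\in O$ is missing from $O'$ with probability at most $\delta^5+Q\beta\le2\delta^5$. Let $\Delta_o$ be the largest value of $w_o^-$ in any score of $o$, where $w_o=\partial_o\Xi(x)$ if $k<4\Lambda$.

**Lemma 4.6.** $\mathbb E\sum_{o\in O'}\Delta_o=O(\delta)$.

*Proof.* If $k<4\Lambda$, the sum is at most $2\varepsilon k$. Otherwise, condition on $C$ and fix $o\in O\setminus C$, a round $r$, and a history $\sigma$.

Define a *forced run* as follows. The scores and coins of $o$ are ignored, $o$ is never placed in $W$, and $o$ is offered for insertion exactly in the rounds listed in $\sigma$. If $o\in O'$ and $o$ has history $\sigma$ before round $r$, then the real run and the forced run agree up to and including the scores of round $r$. So it suffices to bound $\mathbb E[\mathbf 1_{\mathcal E}\,w_o^-]$ in round $r$ of the forced run, where $\mathcal E$ is the event that $o$ has history $\sigma$.

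On $\mathcal E$, all elements of $\mathcal C=C_{r,\sigma}+o$ have had equal coordinates at all times. None has taken part in a pass whose result was used. Hence $\mathcal E$, $x$ and $W$ are unchanged by permuting the labels of $\mathcal C$.

Apply Lemma 4.3(b) to this $\mathcal C$, with $\mathcal W=W_\sigma$ and $\nu=\Lambda^{-2}$. Stop when $o$ or the $m$-th control is processed. The rule used for $p_o$ is irrelevant, because the pass then stops.

The proof of Lemma 4.4 applies to the elements other than $o$ in the forced run. It shows that $\mathbb E[\mathbf 1_{\mathcal E}\,\mu]\le\beta K/a\le\Lambda^{-5}$. Also $K/(a\delta)\le\Lambda$ and $m\ge k/(4\Lambda)$. Conditioning the order costs a factor of $2$, so
$$\mathbb E[\mathbf 1_{\mathcal E}\,w_o^-]=O\big(\Lambda^{-2}/m\big)=O\big(1/(k\Lambda)\big).$$
Sum over the at most $kQQ'=k\delta^5\Lambda$ choices of $(o,r,\sigma)$. ∎

*Proof of Proposition 4.2.* We first show that the controls have little value. The points $y_0+a\mathbf 1_C$ are the same for every choice of the part $C$. By submodularity, the differences $H(y_0+a\mathbf 1_C)-H(y_0)$ sum to at most $K$ over all the parts. Concavity along $\mathbf 1_C$ then gives
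$$\mathbb E\big[H(y_0\vee\mathbf 1_C)-H(y_0)\big]\le\delta^5K/a=O(\delta).\tag{7}$$

Fix a stage $t$. Let $W^*$ be the union of its sets $W$, and put $x^+=(x_t\vee\mathbf 1_C)+a\mathbf 1_{W^*}$. By Lemma 4.4, adding $a\mathbf 1_{W^*}$ gains at most $Q\beta K$ in expectation. Together with (7) and submodularity, this gives
$$\mathbb EH(x^+)\le H_t+O(\delta).\tag{8}$$

Outside coordinate $o$, every point used to score $o$ in this stage is at most $x^+$. All these scores are therefore at least
$$v_o:=\partial_oH(x^+)-\Delta_o\le K.$$
The last sampling rate is $1$. So once threshold $\tau$ has been processed, $B$ spans every $o\in O'$ with $v_o\ge\tau$. Since $O'$ is independent, for every $z\in[\tau_L,\tau_1]$,
$$\#\{b\in B:\text{credit}(b)\ge z\}\ge\#\{o\in O':v_o\ge(1+\delta)z\}.\tag{9}$$

In the general case, (9) also holds for $z>\tau_1=K$, since its right side is zero. In the uniform case there are two possibilities. If $B$ becomes full at threshold $\tau_1$, its total credit is at least $\Theta$. Otherwise, each $o\in O'$ with $v_o\ge\tau_1$ is itself inserted, with credit at least $v_o$, and again (9) holds for $z>\tau_1$. Integrating (9), the total credit is at least
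$$\min\Big\{\Theta,\ \frac1{1+\delta}\sum_{o\in O'}v_o-\delta\Big\}.$$

By (R2),
$$\sum_{o\in O'}\partial_oH(x^+)\ge(1-\delta)\big((A-\alpha(O\setminus O'))e^{-H(x^+)}-1\big).$$
The right side is at most $\Theta$, because $e^{-H(x^+)}\le\Theta$. Also $\Theta\,\mathbb E\,\alpha(O\setminus O')=O(\delta)$. Lemmas 4.5 and 4.6, inequality (8), and Jensen's inequality now give
$$H_t-H_{t-1}\ge a\big((1-O(\delta))Ae^{-H_t}-1-O(\delta)\big).$$

Let $\varphi_t=e^{H_t}$. This sequence is nondecreasing and lies in $[\delta/40,e^2]$. If $H_t-H_{t-1}\le100\delta$, then $\varphi_t-\varphi_{t-1}\ge(1-50\delta)\varphi_t(H_t-H_{t-1})$. Otherwise, $\varphi_t-\varphi_{t-1}\ge100\delta\varphi_{t-1}\ge a$. In both cases,
$$\varphi_t-\varphi_{t-1}\ge a\big(A-\varphi_t-O(\delta)\big).$$
Therefore $\varphi_T\ge(1-(1+a)^{-T})A-O(\delta)\ge(1-1/e)A-O(\delta)$.

By (7), resetting the controls costs $O(\delta)$, so $\mathbb EH(y)\ge H_T-O(\delta)$. Rounding and Jensen's inequality give $\mathbb E\,e^{h(I)}\ge e^{\mathbb EH(y)}\ge(1-1/e)A-O(\delta)$. ∎

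### 4.3 Proofs of the Main Theorems

Theorem 1.2 follows from Theorem 3.2 and the general case of Proposition 4.2.

For Theorem 1.1, every matroid passed to $\mathcal A$ is uniform. Let it have rank $k'$ and $n'$ elements.

- If $k'<k_0(\delta)$, enumerate all feasible sets and return the one with the largest oracle value. Taking $R=O$ in (R2) shows that $e^{h(O)}\ge A$, so this solves the instance.
- If $k_0\le k'\le\delta n'$, use Proposition 4.1.
- Otherwise, use the uniform case of Proposition 4.2. Its noise level depends only on $\delta$.

Suppose that the original instance has $k\le\delta n/2$. The third case then requires $|N_0|>n/2$, which has probability at most $2\delta$. So $\varepsilon=\delta^2/2$ suffices for such instances. Rescaling $\delta$ gives the stated bounds.

Theorem 1.3 follows in the same way, with the nonempty set $J$ from Section 3.1. Each evaluation of $\bar g$ takes $2^\ell=\mathrm{poly}(n)$ queries. ∎

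## 5 Conclusion and Future Work

For monotone submodular maximization, bias and correlation of small errors are not an obstacle in themselves. The known hardness depends on errors that are aligned with the function. A random relabeling of the errors restores the optimal ratio. For cardinality constraints, it does so at a noise level independent of the size of the instance.

We leave three questions open. The first is whether a constant noise level can be tolerated for every matroid. The second is the non-monotone case, where logarithms do not preserve submodularity. The third is the best achievable ratio when the noise level is a large constant.

## Appendix A: Proof of Lemma 4.3

Before a step, let $\mathcal C'=\mathcal C\cap U$ and $\mathcal W'=\mathcal W\cap U$. For every $e\in U$, define $u_e,w_e,s_e,p_e$ as if $e$ were next. For a quantity $X$ defined before each step, write
$$\langle X\rangle=\mathbb E\sum_{\text{steps}}X/|U|.$$
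The next element is uniform in $U$. So $\langle\sum_{e\in\mathcal W'}X_e\rangle$ is the expected sum of $X_e$ over the processed elements of $\mathcal W$. Likewise, $\langle|\mathcal C'|\rangle\le m$. Since $|\mathcal C'|\ge m$, this gives $\langle1\rangle\le1$.

**The total contribution of the noise is small.** Put $\psi(t)=\Xi(z+at\mathbf 1_U)$ and $w_e(t)=\partial_e\Xi(z+at\mathbf 1_U)$. Then $|\psi|\le\varepsilon$ and $\psi'(t)=a\sum_{e\in U}w_e(t)$. Consequently,
$$\sum_{e\in U}w_e\ge-\frac{2\varepsilon}a,\qquad a\sum_{e\in U}\int_0^1t\,w_e(t)\,dt=\psi(1)-\int_0^1\psi\le2\varepsilon.\tag{10}$$
By multilinearity, processing $e$ changes $\int_0^1\psi$ by exactly $a\int_0^1(p_e-t)w_e(t)\,dt$. These changes add up to at most $2\varepsilon$. Together with (10) and $\langle1\rangle\le1$, this gives
$$\Big\langle\sum_{e\in U}p_ew_e\Big\rangle\le\frac{4\varepsilon}a.\tag{11}$$

**Signal and noise are independent on $\mathcal C'$.** Condition on the order so far and on all labels outside $\mathcal C'$. The elements of $\mathcal C'$ have had equal coordinates throughout the pass. So this conditioning determines $z$ and the scores on $\mathcal W'$, and it leaves the labels of $\mathcal C'$ in uniformly random order.

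For $c\in\mathcal C'$, the value $u_c$ is now fixed, and $w_c$ is a fixed function of the label of $c$. Thus a uniformly random $c\in\mathcal C'$ gives a pair $(u,w)$ of *independent* variables. Write $\mathbb E'$ for this conditional expectation.

By submodularity and (R1),
$$\sum_{c\in\mathcal C'}u_c\le\frac{H(x+a\mathbf 1_{\mathcal C'})-H(x)}a\le\frac Ka.$$
Hence $\mathbb E'u\le\delta\Gamma$. Let $\chi(s)=\min\{1,s^+/\Gamma\}$. Then $0\le\mathbb E'\chi(u)\le\delta$, and $u\le\Gamma/2$ with probability at least $1/2$.

The product $(\chi(u+w)-\chi(u))w$ is always nonnegative. When $u\le\Gamma/2$, it is at least $w^+\min\{w^+/\Gamma,1/2\}$. By independence,
$$\mathbb E'[\chi(u+w)\,w]\ge\kappa+\mathbb E'\chi(u)\cdot\mathbb E'w,\qquad\text{where }\kappa=\tfrac12\,\mathbb E'\big[w^+\min\{w^+/\Gamma,\tfrac12\}\big].\tag{12}$$
The first part of (10) also gives
$$|\mathcal C'|\,\mathbb E'w\ge-\frac{2\varepsilon}a-\sum_{e\in\mathcal W'}w_e^+.\tag{13}$$

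**Combining the bounds.** Define
$$\Omega=\Big\langle\sum_{e\in\mathcal W'}w_e^+\Big\rangle,\qquad\Omega'=\Big\langle\sum_{e\in\mathcal W'}p_ew_e\Big\rangle.$$
Inequalities (11)–(13) imply
$$\langle|\mathcal C'|\kappa\rangle+\Omega'-\delta\Omega\le\varepsilon'.\tag{14}$$
For $e\in\mathcal W'$, we have $0\le u_e\le\partial_eH(x)$ and $p_ew_e\ge w_e^+-u_e$. So $\Omega'\ge\Omega-\mu$. Substituting in (14),
$$\Omega\le2(\mu+\varepsilon'),\qquad\langle|\mathcal C'|\kappa\rangle\le\mu+\varepsilon'.\tag{15}$$

For (a), note that $s_e^+\le u_e+p_ew_e$ on $\mathcal W'$. The expected sum is therefore at most
$$\mu+\Omega'\le\mu+\varepsilon'+\delta\Omega\le(1+2\delta)\mu+2\varepsilon'.$$

For (b), note that $\nu/m\le\Gamma$. Splitting according to whether $w^+\le\nu/m$ gives
$$\mathbb E'w^+\le\frac\nu m+\frac{4\Gamma m}\nu\,\kappa=\frac\nu m+\frac{4K}{a\delta\nu}\,\kappa.$$
The label of a fixed $c\in\mathcal C'$ is uniform among the remaining labels. So the quantity in (b) equals $\langle\mathbf 1\{c\in\mathcal C'\}\,\mathbb E'w^-\rangle$. Now use $w^-=w^+-w$, the bounds $|\mathcal C'|\ge m$ and $\langle\mathbf 1\{c\in\mathcal C'\}\rangle\le1$, and inequalities (13) and (15). The quantity is at most
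$$\frac1m\Big(\nu+\frac{4K(\mu+\varepsilon')}{a\delta\nu}+3(\mu+\varepsilon')\Big).$$
Since $K/(a\delta\nu)\ge1$, this proves (b). ∎
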